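\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm,cite,tikz,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Node repair on graphs within a constant factor\\ of the cutset bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact repair of MDS array codes stored on the vertices of a graph, where every symbol that crosses an edge counts toward the repair bandwidth. The cuts of the graph give a linear programming lower bound, valid for all codes and protocols. We prove that this bound is tight up to an absolute constant: for every connected graph and every dimension, a single linear MDS code repairs each node with at most $20$ times the bound. On bounded-degree expanders with $n$ vertices, $r\le n/2$ parity nodes and node size $l$, the optimal bandwidth is therefore $\Theta((n/r+\log n)l)$. For $n^{\Omega(1)}\le r\le n/\log n$ this improves by a factor of $\Omega(\log n)$ on the optimum found by Patra and Barg for regenerating codes with intermediate processing on repair trees.

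We also prove that the constant cannot be replaced by $1$. On an explicit tree with $92$ vertices, the worst-case bandwidth of all MDS codes, linear or not, is bounded away from the cutset bound. This gives a negative answer to a question left open by Gerami and Xiao.
\end{abstract}

\section{Introduction}\label{sec:intro}
An $(n,k,l)$ MDS array code spreads a file of $kl$ symbols of a finite field $F$ over $n$ storage nodes, each holding $l$ symbols. The system has to support two tasks:
\begin{itemize}
\item (\emph{Data retrieval}) The contents of any $k$ nodes determine the file.
\item (\emph{Exact repair}) When one node is erased, its contents are recomputed from information supplied by other nodes, called helpers.
\end{itemize}
Throughout, $1\le k<n$ and $r=n-k$. If every helper has a direct link to the failed node, a cut argument shows that repair needs at least $(n-1)l/r$ transmitted symbols \cite{Dimakis10}. Minimum storage regenerating (MSR) codes meet this bound for all nodes at once \cite{Cadambe13,YeBarg17}. Thus on the complete graph the cut argument gives the whole answer. We ask how much of this remains true on an arbitrary graph.

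\subsection{Graph-constrained storage systems}
Patra and Barg \cite{PB22,PB25} placed the nodes on the vertices of a connected graph $G=(V,E)$ and studied \emph{intermediate processing} (IP), in which a helper combines the data passing through it. At the minimum storage point they showed that any $d-k+1$ out of $d$ helpers must jointly deliver $l$ symbols, and that with a linear code no edge of a repair tree has to carry more \cite[Thms.~III.1, III.4]{PB25}. After optimizing the tree, the number of helpers and the download amounts, they obtained the bandwidth $\tau(f)l$ for the failed node $f$ \cite[Cor.~IV.2]{PB25}, where
\begin{equation}\label{eq:tau}
\tau(f)=\min_T\sum_{h\in D}\frac{\min\{\sigma(h),\,d-k+1\}}{d-k+1}.
\end{equation}
Here $T$ is a tree in $G$ with root $f$ and vertex set $D\cup\{f\}$, the number of helpers is $d=|D|\ge k$, and $\sigma(h)$ counts $h$ and its descendants. The codes of \cite{YeBarg17} reach $\tau(f)$ for every $f$. This optimum is taken over codes designed for direct links, with data sent along a tree. For MSR codes, \cite{PB22} also gives lower bounds that allow other exchanges between helpers, with a matching construction in one example.

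A bound that covers all codes was formulated as a linear program by Gerami et al.\ \cite{Gerami13}. They showed that on acyclic networks it is attained under \emph{functional} repair, where the new node may differ from the lost one. For exact repair, Gerami and Xiao \cite{GeramiXiao14} attained it on paths and on the $2\times3$ grid, and left the general case open. Codes that minimize the traffic between racks of equal size are also known \cite{Hou19,ChenBarg20}. To our knowledge, even the order of growth of the optimal exact-repair bandwidth has not been determined for general graphs.

\subsection{Repair protocols and the cutset program}
We regard each edge of $G$ as two opposite arcs and write $\rho(u,v)$ for the graph distance. For a nonnegative vector $x$ indexed by the arcs, $|x|$ is the sum of its entries, and $x^+(A)$ and $x^-(A)$ are the sums over the arcs leaving and entering $A\subseteq V$. The contents of node $h$ are denoted by $W_h$, and $W_A=(W_h)_{h\in A}$.

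\begin{definition}[Repair protocol]
A repair protocol for $f$ is a fixed finite sequence of transmissions along arcs. Each transmission has a prescribed number of symbols and is a function of the sender's contents and of the messages it has received so far. Node $f$ starts with no contents and must output $W_f$. The \emph{load} $x_a$ of an arc $a$ is the number of symbols sent along it divided by $l$, and the \emph{cost} of the protocol is $|x|$. The least cost of repairing $f$ in a code $\cC$ is denoted by $\Lambda_\cC(f)$.
\end{definition}

We allow $f$ to act as a relay. For linear protocols this is only a convenience, since $f$ can stay silent and compute for itself the effect of its messages on what it later receives.

\begin{definition}[Cutset program]
A vector $x\ge0$ is \emph{feasible for $f$} if $x^-(S)\ge1$ for every $S\ni f$ with $|S|\le k$. Equivalently,
\begin{equation}\label{eq:feas}
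x^+(A)\ge1\quad\text{for all }A\subseteq V\setminus\{f\}\text{ with }|A|\ge r.
\end{equation}
The minimum of $|x|$ over the feasible vectors, which is attained at a rational point, is denoted by $\lambda(f)$.
\end{definition}

\subsection{Overview of the results}
Section~\ref{sec:bounds} recalls the bound $\Lambda_\cC(f)\ge\lambda(f)$ and shows that it is tight when only one prescribed node may fail. These facts are essentially those of \cite{Gerami13}. The difficulty of exact repair is that one code has to serve all nodes.

Section~\ref{sec:codes} contains our main result, Theorem~\ref{thm:main}: on every graph, one MDS code satisfies $\Lambda_\cC(f)\le20\lambda(f)$ for all $f$. There is no restriction on the rate or on the graph beyond connectivity. The parity-check matrix of the code is built from a network code on $G$.

Section~\ref{sec:compare} compares this with \eqref{eq:tau}. On bounded-degree expanders the new codes gain a logarithmic factor for a wide range of $r$. In that range their cost is $O(n/r)$, the same order as on the complete graph. If $G$ is a tree, on the other hand, $\tau(f)$ is within a factor $2$ of the optimum over all codes.

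In view of Theorem~\ref{thm:main}, one would like to have $\Lambda_\cC(f)=\lambda(f)$ for all $f$, at least in the limit of large $l$. Section~\ref{sec:gap} shows that this is false, even on a tree and even for nonlinear codes.

\section{Bounds on the Repair Bandwidth}\label{sec:bounds}
\subsection{The cutset bound}
Let the file be uniformly distributed, and measure entropy in units of $l$ symbols. The MDS property then reads
\begin{equation}\label{eq:mds}
H(W_I)=\min\{|I|,k\},\qquad I\subseteq V.
\end{equation}

\begin{theorem}\label{thm:cut}
For any MDS code, the load vector of any repair protocol for $f$ is feasible for $f$. In particular, $\Lambda_\cC(f)\ge\lambda(f)$.
\end{theorem}
\begin{proof}
Let $f\in S$ and $|S|\le k$, and let $Y$ consist of all messages entering $S$. By induction over the transmissions, $Y$ and $W_{S\setminus\{f\}}$ determine every message sent by a vertex of $S$, as well as the output $W_f$. Hence $1=H(W_f\mid W_{S\setminus\{f\}})\le H(Y)\le x^-(S)$.
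\end{proof}

By \eqref{eq:feas}, the arcs whose tails lie in any given $r$ vertices other than $f$ have total load at least $1$. Averaging over the choice of these vertices gives
\begin{equation}\label{eq:avg}
|x|\ge(n-1)/r\quad\text{for every feasible }x.
\end{equation}

\subsection{Network coding preliminaries}
All our linear constructions are carried out over the algebraic closure of a prime field, where finitely many nonzero polynomials can be made nonzero simultaneously. A finished code and its protocols involve finitely many constants, so they are defined over a finite field $F$. Taking several independent copies of a code multiplies $l$ and does not increase any cost.

The following lemma is a version of the standard network coding argument \cite{Ahlswede00,KoetterMedard03}. Fix $c\in V$, a rational vector $x\ge0$ and a rational $\mu\in(0,1]$. Call $A\subseteq V$ \emph{admissible} if
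\begin{equation}\label{eq:adm}
x^+(U)+\mu|A\setminus U|\ge1\quad\text{for all }U\subseteq V\setminus\{c\}.
\end{equation}

\begin{lemma}\label{lem:net}
For every $\eps>0$ there is an integer $L_0$ such that for each multiple $L$ of $L_0$ there is a linear protocol with indeterminate coefficients and the following properties.

(a) Every vertex $h$ starts with a vector $w_h$ of length $\mu L$, at most $(1+\eps)|x|L$ symbols are sent, and $c$ outputs $\sum_hN_hw_h$. Each $N_h$ is an $L\times\mu L$ matrix of polynomials in the coefficients.

(b) For every admissible $A$ there are integers $0\le p_h\le\mu L$, $h\in A$, with sum $L$, such that for any $p_h\times\mu L$ matrices $\Pi_h$, some choice of the coefficients makes the output equal to $(\Pi_hw_h)_{h\in A}$.
\end{lemma}
\begin{proof}
Let $M$ be a common denominator of $\mu$ and the $x_a$, and replace each arc $a$ by $Mx_a$ parallel unit arcs. Put $L_0=M\lceil n/\eps\rceil$ and write $L=Mq$. The protocol has $q+n$ rounds. In each round every unit arc carries one linear combination of the inputs of its tail and the symbols that the tail received in earlier rounds. At the end $c$ outputs $L$ such combinations. All coefficients are independent indeterminates. The number of symbols sent is $M|x|(q+n)\le(1+\eps)|x|L$.

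For (b), join a new source to every $h\in A$ by $M\mu$ unit arcs. By \eqref{eq:adm} and Menger's theorem, there are $M$ arc-disjoint paths from the source to $c$, each with fewer than $n$ arcs in $G$. Each path can forward $q$ symbols in $q+n$ rounds. Let $p_h$ be $q$ times the number of paths that enter $G$ at $h$, and let these paths forward the entries of $\Pi_hw_h$.
\end{proof}

\subsection{A single failed node}
A node that never serves as a helper can be \emph{defined} as the outcome of functional repair, as in \cite{Dimakis10,Gerami13}. Feasibility in a subgraph always refers to the same $k$.

\begin{lemma}\label{lem:ext}
Let $G'$ be a connected subgraph of $G$ with vertex set $B$, $|B|>k$, and let $y$ be rational and feasible for $c\in B$ in $G'$. For every $\eps>0$ there is an $L_0$ with the following property. Let $\cC$ be a linear MDS code of dimension $k$ on a vertex set $V_0\supseteq B\setminus\{c\}$, with $l$ divisible by $L_0$, and let $f\in V\setminus V_0$. Then $\cC$ extends to a linear MDS code on $V_0\cup\{f\}$ in which $f$ is repaired at cost at most $(1+\eps)|y|+\rho(c,f)$.
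\end{lemma}
\begin{proof}
Write $W_h=\Phi_h\xi$, where $\xi$ is the file. Apply Lemma~\ref{lem:net} in $G'$ with $\mu=1$ and $L=l$, and define $\Phi_f=\sum_{h\in B\setminus\{c\}}N_h\Phi_h$. Then $c$ can compute $W_f$ and send it to $f$ at the stated cost.

Let $I\subseteq V_0$ with $|I|=k-1$, and let $K=\bigcap_{i\in I}\ker\Phi_i$, a space of dimension $l$. We need $\Phi_f|_K$ to be invertible. The set $A=B\setminus(I\cup\{c\})$ has at least $|B|-k$ elements, so it is admissible by the feasibility of $y$. Every $\Phi_h|_K$, $h\in A$, is invertible. Hence the $\Pi_h$ can be chosen so that the maps $\Pi_h\Phi_h|_K$ are disjoint blocks of coordinates in a fixed basis of $K$. By Lemma~\ref{lem:net}(b), $\det(\Phi_f|_K)$ is a nonzero polynomial. Choose the coefficients so that it is nonzero for all $I$.
\end{proof}

\begin{corollary}\label{cor:single}
For each fixed $f$, the infimum of $\Lambda_\cC(f)$ over all MDS codes equals $\lambda(f)$.
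\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:ext} with $G'=G$, $c=f$ and copies of a Reed--Solomon code on $V\setminus\{f\}$, and use Theorem~\ref{thm:cut}.
\end{proof}

\section{Codes that Repair Every Node}\label{sec:codes}
\begin{theorem}\label{thm:main}
For every connected graph $G$ on $n$ vertices and every $1\le k<n$, there is a linear $(n,k,l)$ MDS code $\cC$, for some $l$ and some finite field, such that
\[
\lambda(f)\le\Lambda_\cC(f)\le20\,\lambda(f)\qquad\text{for all }f\in V.
\]
\end{theorem}

We first build a code in which every repair passes through one vertex $c$. Its cost depends on $\lambda(c)$ and on $e=\max_v\rho(v,c)$. We then remove the dependence on $e$ by using such codes on suitable balls of $G$.

\subsection{Balanced loads and clusters}
Let $x$ be rational and feasible for $c$. A set of fewer than $r$ vertices may have almost no outgoing load in $x$. The first lemma corrects this.

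\begin{lemma}\label{lem:balance}
There is a rational vector $z\ge0$ with $|z|\le2|x|+e$ such that $z^+(U)\ge\min\{|U|,r\}/r$ for all $U\subseteq V\setminus\{c\}$.
\end{lemma}
\begin{proof}
Let $Z\subseteq V\setminus\{c\}$ be a largest set with $|Z|<r$ and $x^+(Z)\le|Z|/(2r)$; the empty set meets both conditions. We claim that $2x^+(U)\ge|U\setminus Z|/r$ whenever $U\subseteq V\setminus\{c\}$ and $|U|<r$. Otherwise $U\not\subseteq Z$ and
\[
x^+(Z\cup U)\le x^+(Z)+x^+(U)<\frac{|Z\cup U|}{2r}<1.
\]
Then $|Z\cup U|<r$ by \eqref{eq:feas}, contrary to the choice of $Z$.

Obtain $z$ from $2x$ by adding, for each $h\in Z$, load $1/r$ along a shortest path from $h$ to $c$. Then $|z|\le2|x|+e$. The paths add at least $|U\cap Z|/r$ to the load leaving $U$, which settles the case $|U|<r$. The case $|U|\ge r$ follows from \eqref{eq:feas}.
\end{proof}

\begin{lemma}\label{lem:cluster}
For every integer $R\ge1$ there are edge-disjoint trees $\cT_0,\dots,\cT_m$ in $G$ and a partition $V=K_0\cup\dots\cup K_m$ such that $K_j\subseteq V(\cT_j)$, $c\in K_0$ and $m\le(n-1)/R$. Each tree has at most $2R-1$ edges, and together they have $n-1$ edges.
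\end{lemma}
\begin{proof}
Root a spanning tree at $c$. While it has at least $R$ edges, take a deepest vertex $v$ with at least $R$ edges below it. Each branch at $v$, consisting of a child's subtree and its edge to $v$, has at most $R$ edges. So some union of branches has between $R$ and $2R-1$ edges. Make this union a new tree $\cT_j$ and remove it, keeping $v$. What remains at the end is $\cT_0$. Put $c$ in $K_0$, and put any other vertex in $K_j$ if its edge to its parent lies in $\cT_j$.
\end{proof}

We call the sets $K_j$ \emph{clusters} and write $j(h)$ for the index of the cluster of $h$.

\subsection{Code construction}
Apply Lemma~\ref{lem:net} to the vector $z$ with $\mu=1/r$. Every $r$-set $A\subseteq V$ is admissible, because
\[
z^+(U)+|A\setminus U|/r\ge(|A\cap U|+|A\setminus U|)/r=1.
\]
For such a set all the $p_h$ equal $L/r$. Taking identity matrices for the $\Pi_h$ shows that $\det[N_h]_{h\in A}$ is a nonzero polynomial. Fix the coefficients so that all these determinants are nonzero.

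The matrices $N_h$ now form the parity-check matrix of an MDS code whose syndrome can be computed at $c$ cheaply. One syndrome, however, involves only $L/r$ symbols of the failed node, and we need to recover $L$ symbols at that price. We therefore perturb the columns, one cluster at a time.

\begin{tcolorbox}[sharp corners=all,colback=white!95!black]
\begin{construction}\label{con:main}
Take $L\times(L/r)$ matrices $P_{j,t}$ for $0\le j\le m$ and $t\in[r]$. Node $h$ stores a block $w_{h,a}$ of $L/r$ symbols for each $a=(a_0,\dots,a_m)\in[r]^{m+1}$, so that $l=r^mL$. The code is defined by the equations
\begin{equation}\label{eq:pc}
\sum_{h\in V}\big(N_h+P_{j(h),\,a_{j(h)}}\big)w_{h,a}=0,\qquad a\in[r]^{m+1}.
\end{equation}
The matrices $P_{j,t}$ are chosen so that

(i) $[N_h+P_{j(h),a_{j(h)}}]_{h\in A}$ is invertible for every $a$ and every $r$-set $A$;

(ii) $[N_f+P_{j(f),t}]_{t\in[r]}$ is invertible for every $f\in V$.
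\end{construction}
\end{tcolorbox}

Such a choice exists, since all these determinants are nonzero polynomials in the entries of the $P_{j,t}$. For (i), set all entries to zero. For (ii), note that the entries of the matrix can be given arbitrary values.

Indexing the blocks by digit vectors, and repairing by summation over one digit, is the method of Ye and Barg \cite{YeBarg17}. Letting a group of nodes share a digit appears in \cite{Rawat18,ChenBarg20}. The new element is to add this structure, as a perturbation, to the transfer matrix of a network code.

\begin{proposition}\label{prop:code}
Construction~\ref{con:main} gives an $(n,k,l)$ MDS code $\cC$ such that for every $f\in V$,
\begin{equation}\label{eq:cost}
\Lambda_\cC(f)\le(1+\eps)(2|x|+e)+\frac{n-1}{r}\Big(1+\frac eR\Big)+e+(2R-1).
\end{equation}
In particular, for $R=e$ and small enough $\eps$ we have $\Lambda_\cC(f)\le4|x|+4e$.
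\end{proposition}
\begin{proof}
By (i), for each $a$ the equations \eqref{eq:pc} have full rank and determine any $r$ blocks from the other $k$. So the code is MDS.

Let $j=j(f)$, and fix the digits $a_i$ with $i\ne j$. Write $w_h(t)$ for the block of $h$ with $a_j=t$, and put $\bar w_h=\sum_tw_h(t)$. Summing \eqref{eq:pc} over $a_j$ gives
\begin{equation}\label{eq:repair}
-\sum_{t=1}^r(N_f+P_{j,t})w_f(t)
=\sum_{h\ne f}N_h\bar w_h
+\sum_{i\ne j}P_{i,a_i}\sum_{h\in K_i}\bar w_h
+\sum_{t=1}^rP_{j,t}\sum_{h\in K_j\setminus\{f\}}w_h(t).
\end{equation}
By (ii), the right-hand side determines the $L$ symbols $w_f(1),\dots,w_f(r)$. It is brought to $f$ in four steps.
\begin{enumerate}
\item Vertex $c$ obtains the first sum by the protocol of Lemma~\ref{lem:net}, with input $0$ at $f$. This takes at most $(1+\eps)|z|L$ symbols.
\item For each $i\ne j$, the vector $\sum_{h\in K_i}\bar w_h$ is accumulated along $\cT_i$, with $L/r$ symbols per edge. For $i=0$ it is accumulated at $c$. For $i\ge1$ it is then forwarded to $c$ along a shortest path. This takes at most $(n-1+me)L/r$ symbols.
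\item Vertex $c$ adds the first two terms of \eqref{eq:repair} and sends the result to $f$. This takes at most $eL$ symbols.
\item The third term is accumulated along $\cT_j$ toward $f$. This takes at most $(2R-1)L$ symbols.
\end{enumerate}
Repeating this for the $r^m$ choices of the fixed digits recovers $W_f$ and proves \eqref{eq:cost}. For $R=e$, inequality \eqref{eq:avg} bounds the right-hand side of \eqref{eq:cost} by $4|x|+4e-1+\eps(2|x|+e)$.
\end{proof}

\begin{remark}\label{rem:three}
Let $c$ minimize $\lambda$, let $x$ be optimal, and take $R=\lceil\sqrt{e\lambda(c)}\,\rceil$. Then \eqref{eq:cost} gives $\Lambda_\cC(f)\le(3+o(1))\lambda(f)$ for all $f$ on any family of graphs with $\diam G=o(\lambda(c))$.
\end{remark}

\subsection{Arbitrary graphs and rates}
The value of $e$ may be much larger than $\lambda(c)$, for instance when $k$ is small. The next lemma shows that distant vertices can be discarded.

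\begin{lemma}\label{lem:local}
For every $c\in V$ there is a ball $B_c$ around $c$, of radius at most $2\lambda(c)$ and with more than $k$ vertices, and a rational vector $y_c$ that is feasible for $c$ in the induced subgraph $G[B_c]$ and satisfies $|y_c|\le2\lambda(c)$.
\end{lemma}
\begin{proof}
Let $x$ be a rational optimal solution for $c$, and let $\kappa_j$ be the load entering the ball of radius $j$ around $c$. The arc sets involved are disjoint, so $\sum_j\kappa_j\le\lambda(c)$. The least $j$ with $\kappa_j\le1/2$ is therefore at most $2\lambda(c)$. Let $B_c$ be the ball of that radius. Feasibility of $x$ forces $|B_c|>k$. Let $y_c$ be the restriction of $2x$ to $G[B_c]$. If $c\in S\subseteq B_c$ and $|S|\le k$, then $y_c^-(S)\ge2(x^-(S)-\kappa_j)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:cut}. For the upper bound we use the greedy selection familiar from facility location \cite{STA97}. Scan the vertices in nondecreasing order of $\lambda$. Declare $c$ a \emph{center} if all earlier centers are at distance more than $10\lambda(c)$ from it. This has three consequences.

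(A) Every vertex $f$ is within distance $10\lambda(f)$ of a center $c'$ that comes no later than $f$. In particular, $\lambda(c')\le\lambda(f)$.

(B) The balls $B_c$ of the centers are disjoint. Indeed, if $c'$ precedes $c$, then $\rho(c,c')>10\lambda(c)\ge2\lambda(c)+2\lambda(c')$.

(C) If $c$ is a center and $f\in B_c$, then $\lambda(c)\le\frac54\lambda(f)$. This is clear unless $f$ precedes $c$. In that case the center $c'$ from (A) also precedes $c$, and $10\lambda(c)<\rho(c,c')\le2\lambda(c)+10\lambda(f)$.

For each center $c$, apply Proposition~\ref{prop:code} to $G[B_c]$ and $y_c$. We obtain an MDS code of length $|B_c|$ and dimension $k$. It repairs every $f\in B_c$ at cost at most
\[
4\cdot2\lambda(c)+4\cdot2\lambda(c)=16\lambda(c)\le20\lambda(f).
\]
By taking copies, give all these codes a common node size $l$, divisible by the numbers $L_0$ that Lemma~\ref{lem:ext} assigns to the vectors $y_c$ for $\eps=1/2$.

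Next we join the codes. Let $\Phi_h$, $h\in B_c$, be the $l\times kl$ encoding matrices of the code on $B_c$. Store $\Phi_hQ_c\xi$ at $h$, where $\xi$ is the file and $Q_c$ is an invertible $kl\times kl$ matrix. This leaves the code on each ball, and its repair protocols, unchanged. Let $I$ be a $k$-subset of the union of the balls. For each $c$, the rows of the matrices $\Phi_h$, $h\in I\cap B_c$, are linearly independent. So the $Q_c$ can be chosen to map all these rows to distinct standard basis vectors. Hence $\det[\Phi_hQ_c]_{h\in I}$ is a nonzero polynomial in the entries of the $Q_c$. Choosing invertible $Q_c$ that make all these determinants nonzero gives an MDS code on the union of the balls.

Finally, add the remaining vertices one at a time. For such a vertex $f$, take $c'$ from (A) and apply Lemma~\ref{lem:ext} to $G[B_{c'}]$ and $y_{c'}$. The code stays MDS, the earlier protocols are unaffected, and $f$ is repaired at cost at most $3\lambda(c')+10\lambda(f)\le13\lambda(f)$.
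\end{proof}

\section{Comparison with Repair Trees}\label{sec:compare}
\subsection{Expanders}
Call $G$ a $(\Delta,\eta)$-\emph{expander} if its degrees are at most $\Delta$ and at least $\eta|A|$ edges leave every set $A$ of at most $n/2$ vertices. The Ramanujan graphs of \cite{LPS88}, used as an example in \cite{PB25}, are of this kind. Below, the implied constants depend only on $\Delta$, $\eta$ and $\gamma$.

\begin{theorem}\label{thm:exp}
Let $G$ be a $(\Delta,\eta)$-expander with $\Delta\ge3$, and let $k\ge n/2$. For every vertex $f$,

(a) $\lambda(f)=\Theta(n/r+\log n)$;

(b) $\tau(f)\ge\min\big\{\frac n{\sqrt r}-1,\ \frac n{4r}\big\lfloor\log_\Delta\frac{\sqrt r}4\big\rfloor\big\}$.

\noindent In particular, if $n^\gamma\le r\le n/\log n$ for a fixed $\gamma>0$, then the code of Theorem~\ref{thm:main} repairs every node at cost $\Theta(n/r)$, whereas $\tau(f)=\Omega((n/r)\log n)$.
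\end{theorem}
\begin{proof}
(a) Put load $1/(\eta r)$ on every arc. For each vertex $v$, add load $2/n$ along a shortest path from $v$ to $f$. The first part satisfies \eqref{eq:feas} for $r\le|A|\le n/2$, and the second does so for $|A|>n/2$. Thus $\lambda(f)\le\Delta n/(\eta r)+2\diam G$. A ball grows by a factor of at least $1+\eta/\Delta$ per step until it has more than $n/2$ vertices, so $\diam G=O(\log n)$.

Conversely, $\lambda(f)\ge(n-1)/r$ by \eqref{eq:avg}. Also, the balls around $f$ of radius less than $\lfloor\log_\Delta k\rfloor$ have at most $k$ vertices, and they are entered by disjoint sets of arcs. Hence $\lambda(f)\ge\lfloor\log_\Delta k\rfloor$.

(b) Take any tree $T$ in \eqref{eq:tau}, and put $s=d-k+1\le r$. Let $K$ consist of $f$ and the helpers $h$ with $\sigma(h)\ge s$. This set contains all ancestors of its members. The cost of $T$ is
\[
|K|-1+\frac1s\sum_{h\in D\setminus K}\sigma(h)\ \ge\ |K|-1+\frac1r\sum_{h\in D}\rho(h,K),
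\]
because the first sum counts each helper once for every edge of $T$ between it and $K$. If $|K|\ge n/\sqrt r$, we are done. Otherwise put $j=\lfloor\log_\Delta(\sqrt r/4)\rfloor$, which we may assume to be positive. At most $|K|\Delta^j\le n/4$ vertices are at distance less than $j$ from $K$. Since $d\ge n/2$, at least $n/4$ helpers are at distance at least $j$, and the cost is at least $jn/(4r)$.
\end{proof}

\begin{remark}
The gap in Theorem~\ref{thm:exp} parallels the logarithmic gap between oblivious and dynamic routing that Goyal, Olver and Shepherd \cite{GOS11} obtained from expanders. A repair tree reserves capacity for all helpers together. The cutset program asks only that each set of $r$ helpers be able to reach $f$ on its own.
\end{remark}

\subsection{Trees}
When $G$ is a tree, the scheme of \cite{PB25} is close to the optimum over all codes. The proof adapts the primal-dual argument for knapsack covering of Carnes and Shmoys \cite{CarnesShmoys15}.

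\begin{theorem}\label{thm:tree}
If $G$ is a tree, then $\tau(f)\le2\lambda(f)$ for every $f$.
\end{theorem}
\begin{proof}
Root $G$ at $f$. For $v\ne f$, let $V_v$ consist of $v$ and its descendants, and let $x_v$ be the load on the arc from $v$ to its parent in an optimal solution. For a union $Z$ of sets $V_v$ with $|Z|<r$, define
\[
u^Z_v=\frac{\min\{|V_v\setminus Z|,\,r-|Z|\}}{r-|Z|}.
\]
The helper set $D=V\setminus(Z\cup\{f\})$ has $d-k+1=r-|Z|$, so $\sum_vu_v^Z\ge\tau(f)$.

Start with $Z_0=\emptyset$ and the vector $(x_v)$. At step $i$, subtract from the current vector the largest multiple $\alpha_iu^{Z_i}$ that keeps it nonnegative. Pick $v_i$ with $u^{Z_i}_{v_i}>0$ whose entry is now zero, and put $Z_{i+1}=Z_i\cup V_{v_i}$. Stop at the first $t$ with $|Z_{t+1}|\ge r$.

Let $J$ be the set of those $v_i$ whose parents are outside $Z_{t+1}$. It contains $v_t$. The sets $V_v$ for the other $v\in J$ are disjoint and lie in $Z_t$. For each $i\le t$ we have $|Z_t\setminus Z_i|<r-|Z_i|$, and therefore $\sum_{v\in J}u_v^{Z_i}\le2$. Also $x_v=\sum_i\alpha_iu_v^{Z_i}$ for $v\in J$. Hence
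\[
1\le x^+(Z_{t+1})=\sum_{v\in J}x_v\le2\sum_i\alpha_i,
\qquad
\lambda(f)\ge\sum_i\alpha_i\sum_vu_v^{Z_i}\ge\tau(f)/2.\qedhere
\]
\end{proof}

\section{The Cutset Bound Is Not Always Attainable}\label{sec:gap}
Let $G^*$ be the tree formed of a hub $o$ and $13$ \emph{branches}. Branch $i$ consists of a path $t_i,u_i,v_i$, with $t_i$ joined to $o$, and of four leaves joined to $v_i$; see Fig.~\ref{fig:tree}. Thus $n=92$. We take $k=84$, so $r=8$. Let $T_i$ be the five-element set formed of $v_i$ and its leaves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[vx] (o) at (0,0) {$o$};
\node[vx] (t) at (2,0) {$t_i$};
\node[vx] (u) at (4,0) {$u_i$};
\node[vx] (v) at (6,0) {$v_i$};
\foreach \y/\j in {0.75/1,0.25/2,-0.25/3,-0.75/4}{
  \node[circle,draw,inner sep=2pt] (h\j) at (8,\y) {};
  \draw[->] (h\j)--(v);}
\draw[->] (t)--node[above]{$5/6$}(o);
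\draw[->] (u)--node[above]{$2/3$}(t);
\draw[->] (v)--node[above]{$1/2$}(u);
\node at (9.2,0) {$1/6$ each};
\end{tikzpicture}
\caption{A branch of $G^*$, with its loads when the failed node lies in another branch.}\label{fig:tree}
\end{figure}

\begin{theorem}\label{thm:gap}
On $G^*$ with $k=84$ we have $\max_f\lambda(f)=73/2$. There is a $\delta>0$ such that every MDS code on $G^*$ of dimension $84$, linear or not, over any field and with any node size, has a leaf $f$ with $\Lambda_\cC(f)\ge73/2+\delta$.
\end{theorem}

\subsection{The optimal loads}
\begin{lemma}\label{lem:loads}
All vertices satisfy $\lambda(f)\le73/2$, with equality for the leaves. If $g$ is a leaf, then every optimal solution for $g$ has load $0$ on the arcs directed away from $g$, load $1/6$ on the arc leaving each other leaf, and load $1/2$ on the arc $(v_i,u_i)$ for each branch $i$ not containing $g$.
\end{lemma}
\begin{proof}
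Root the tree at $f$. Every subtree has size $1,5,6,7$ or at least $8$. Give the arc from its top vertex to the parent the load $1/6,1/2,2/3,5/6$ or $1$, respectively. A set $A$ as in \eqref{eq:feas} is covered by disjoint subtrees whose top arcs leave $A$, and their total size is at least $8$. If one of them has size at least $8$, or two have size at least $5$, the loads sum to at least $1$. If exactly one has size $s\in\{5,6,7\}$ and the others are leaves, the sum is at least $(s-2)/6+(8-s)/6=1$. If all are leaves, it is at least $8/6$. So this vector is feasible. Its total is $104/3$ for $f=o$, increases as $f$ moves away from $o$, and equals $73/2$ at a leaf.

Now let $x$ be feasible for a leaf $g$, and consider the loads directed toward $g$. The four arcs from $o$ to $g$ have load at least $1$ each. Over the $12$ branches not containing $g$, let $A_5,A_6,A_7$ and $Y$ be the average loads leaving the $v_i$, the $u_i$, the $t_i$ and the leaves. Let $Y_0$ be the average load leaving the three other leaves in the branch of $g$.

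Apply \eqref{eq:feas} to a subtree of size $s\in\{5,6,7\}$ together with $8-s$ leaves from other branches, and to the union of two sets $T_i$. Averaging over the choices gives
\[
A_s+(8-s)Y\ge1\ \ (s=5,6,7),\qquad A_7+Y_0\ge1,\qquad 2A_5\ge1.
\]
Consequently,
\begin{align*}
|x|&\ge4+12(A_5+A_6+A_7)+48Y+3Y_0\\
&=4+3(A_7+Y_0)+9(A_7+Y)+12(A_6+2Y)+5(A_5+3Y)+7A_5\ \ge\ 73/2.
\end{align*}
If equality holds, the arcs directed away from $g$ have load $0$, and every constraint used in the averages is tight. The pairs of sets $T_i$ then force load $1/2$ at each $v_i$. The constraints with $s=5$ force $1/6$ at each of the $48$ leaves. Those with $s=7$ force $5/6$ at each $t_i$, and hence $1/6$ at the three remaining leaves.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
The idea is that repairing many leaves at the optimal cost forces the sets $T_1,T_2,T_3$ to share a large amount of common information. This leaves too little room to repair a leaf of $T_3$. Growth estimates like the one in Step~2 below occur in work on the secrecy capacity and the node size of MSR codes \cite{Goparaju13,Huang17,AG19}.

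Suppose that no $\delta$ exists. Then there is a sequence of codes and protocols in which the cost of every leaf tends to $73/2$. Consider the finitely many random variables formed by the contents $W_v$ and, for each leaf $g$ and each arc, all that is sent along the arc in the repair of $g$. Their joint entropies and the load vectors are bounded, so they converge along a subsequence. From now on $H$ denotes the limit. It satisfies \eqref{eq:mds} and all Shannon inequalities. We say that $Y$ \emph{determines} $X$ if $H(X\mid Y)=0$. By Theorem~\ref{thm:cut}, the limiting loads are optimal solutions, so Lemma~\ref{lem:loads} applies to them.

For a leaf $g$, a \emph{part} is a set $T_i$ not containing $g$, or a single leaf $h\ne g$. The \emph{message} of a part is what it sends toward $g$ along its only edge to the rest of the tree. We denote these messages by $M_i^g$ and $S_h^g$. They have the following properties.
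\begin{itemize}
\item[(P1)] $H(M_i^g)\le1/2$ and $H(S_h^g)\le1/6$.
\item[(P2)] The contents of a part determine its message. Indeed, the message is a function of these contents and of what the part receives, and the latter has entropy $0$.
\item[(P3)] For any family of disjoint parts, their messages and the contents of the remaining vertices other than $g$ determine $W_g$.
\end{itemize}

\begin{lemma}\label{lem:tight}
Let $\cP$ be a family of disjoint parts for $g$, consisting either of two sets $T_i$ or of one set $T_i$ and three leaves. Let $Q$ be a further part disjoint from them. Then the messages of $\cP$ are determined by the message of $Q$ and the contents of all vertices outside $Q$ and the members of $\cP$.
\end{lemma}
\begin{proof}
Let $X$ be the messages of $\cP$, so $H(X)\le1$ by (P1). Let $Y$ consist of the message of $Q$ and the contents of the vertices other than $g$ that lie outside $Q$ and the members of $\cP$. The family $\cP$ covers at least $8$ vertices. So by (P2), $Y$ is determined by at most $k-1$ nodes other than $g$, and $H(W_g\mid Y)=1$. By (P3), $H(W_g\mid X,Y)=0$. Therefore $H(X\mid Y,W_g)=H(X\mid Y)-1\le0$.
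\end{proof}

Let $\Gamma$ be a set of leaves from branches $4,\dots,13$. Write $M_i^\Gamma=(M_i^g)_{g\in\Gamma}$ and $S_h^\Gamma=(S_h^g)_{g\in\Gamma}$. Let $\Omega$ be the contents of the $k-7$ vertices outside $T_1\cup T_2\cup T_3$.

\emph{Step 1: Common information.} By Lemma~\ref{lem:tight}, given $\Omega$, each of $M_1^\Gamma,M_2^\Gamma,M_3^\Gamma$ determines the other two. Each of them is independent of $\Omega$ by (P2) and \eqref{eq:mds}. Hence the number
\[
\zeta(\Gamma)=H(M_i^\Gamma)=H(M_i^\Gamma\mid\Omega)
\]
is the same for $i=1,2,3$.

\emph{Step 2: Growth.} Let $h_1,h_2,h_3$ be leaves of a branch $j\ge4$ that does not meet $\Gamma$. Apply Lemma~\ref{lem:tight} with $\cP=\{T_1,h_1,h_2,h_3\}$ and $Q=T_2$. The variables $S_{h_1}^\Gamma,S_{h_2}^\Gamma,S_{h_3}^\Gamma$ are determined by $M_2^\Gamma$ and the contents of the $k-5$ vertices outside these parts. By (P2) and \eqref{eq:mds}, they are independent of each other and of those contents. So their entropies sum to at most $\zeta(\Gamma)$, and some $g\in\{h_1,h_2,h_3\}$ has $H(S_g^\Gamma)\le\zeta(\Gamma)/3$.

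Let $\Omega'$ be the contents of the $k-3$ vertices outside $T_1\cup T_2\cup\{g\}$. By Lemma~\ref{lem:tight} with $\cP=\{T_1,T_2\}$ and $Q=\{g\}$, the pair $(S_g^\Gamma,\Omega')$ determines $M_1^\Gamma$ and $M_2^\Gamma$. By (P3), the triple $(M_1^g,M_2^g,\Omega')$ determines $W_g$. Since $H(W_g\mid\Omega')=1$,
\begin{align*}
1-\zeta(\Gamma)/3&\le H(W_g\mid S_g^\Gamma,\Omega')\le H(M_1^g,M_2^g\mid S_g^\Gamma,\Omega')\\
&\le H(M_1^g\mid M_1^\Gamma)+H(M_2^g\mid M_2^\Gamma)=2\big(\zeta(\Gamma\cup\{g\})-\zeta(\Gamma)\big).
\end{align*}
Equivalently, $3-\zeta(\Gamma\cup\{g\})\le\frac56(3-\zeta(\Gamma))$. Start from the empty set and use each of the branches $4,\dots,13$ once. This produces a set $\Gamma$ with
\begin{equation}\label{eq:growth}
3-\zeta(\Gamma)\le3(5/6)^{10}<1/2.
\end{equation}

\emph{Step 3: A leaf of $T_3$.} Let $f$ be a leaf of $T_3$. The pair $(M_2^f,M_2^\Gamma)$ is determined by $W_{T_2}$. It is also determined by $(W_{T_3},\Omega)$. For $M_2^\Gamma$ this follows from Step~1. For $M_2^f$ it follows from Lemma~\ref{lem:tight}, with $\cP=\{T_1,T_2\}$ and another leaf of $T_3$ as $Q$. Hence, by \eqref{eq:mds},
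\[
H(M_2^f,M_2^\Gamma\mid\Omega)\le I(W_{T_2};W_{T_3}\mid\Omega)=5+5-7=3.
\]
Together with \eqref{eq:growth}, this gives $H(M_2^f\mid M_2^\Gamma,\Omega)<1/2$.

Let $J$ be the set of the $k-1$ vertices that are neither in $T_2$ nor leaves of $T_3$. Then $W_J$ includes $\Omega$ and $W_{T_1}$, so it determines $M_2^\Gamma$ by Step~1. By (P3), $W_f$ is determined by $W_J$, $M_2^f$ and the messages of the three other leaves of $T_3$. Therefore
\[
1=H(W_f\mid W_J)\le H(M_2^f\mid M_2^\Gamma,\Omega)+3\cdot\tfrac16<1,
\]
a contradiction. Together with Lemma~\ref{lem:loads}, this proves the theorem.\hfill$\square$

\section{Concluding remarks}
(1) Let $C^*$ be the infimum of the constants that can replace $20$ in Theorem~\ref{thm:main}. We have shown that $1<C^*\le20$, and that the corresponding constant for trees lies in $(1,2]$. We have not determined either value, and we have not computed the gap $\delta$ in Theorem~\ref{thm:gap}. It also remains open whether the best ratio tends to $1$ on all graphs when $r$ is fixed and $n$ grows.

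(2) The codes of Theorem~\ref{thm:main} depend on the graph, and their coefficients are chosen generically. Their node size and field size are large. It would be useful to have explicit codes of moderate size with cost $O(n/r+\log n)$ on expanders.

(3) Our results concern minimum storage and honest helpers. The other points of the storage--bandwidth tradeoff and the adversarial model of \cite{PB25} are not treated here.

\end{document}
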